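\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}\newcommand{\VV}{\mathcal V}\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}\newcommand{\Sn}{\mathcal S}
\newcommand{\G}{\Gamma}\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}\newcommand{\dn}{\partial_\nu}
\newcommand{\iO}{\int_\Omega}\newcommand{\iG}{\int_\Gamma}
\newcommand{\hb}{\widehat\beta}\newcommand{\hp}{\widehat\pi}\newcommand{\bo}{\beta^\circ}
\newcommand{\br}{{\boldsymbol\rho}}\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bz}{{\boldsymbol\zeta}}\newcommand{\bp}{{\boldsymbol\pi}}
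\newcommand{\bt}{{\boldsymbol\tau}}\newcommand{\bx}{{\boldsymbol\xi}}
\newcommand{\bg}{{\mathbf g}}\newcommand{\bh}{{\mathbf h}}
\newcommand{\bv}{{\mathbf v}}\newcommand{\bw}{{\mathbf w}}\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\mean}{mean}\DeclareMathOperator{\inte}{int}

\begin{document}
\title{On a convective Cahn--Hilliard system with dynamic boundary conditions and unrelated potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a convective Cahn--Hilliard system, viscous or pure, with a boundary condition of Cahn--Hilliard type. Its well-posedness theory usually requires the boundary potential to dominate the bulk potential. We prove existence, uniqueness and continuous dependence with no relation between the two. The equations for the chemical potential hold pointwise, provided that the boundary graph includes the constraint inherited from the bulk, and we characterize the pairs of potentials for which this correction can be omitted. For a logarithmic bulk potential and any boundary potential, solutions are of class $H^2$ up to the boundary. In the viscous case with regular data, we give necessary and sufficient conditions on the potentials for $H^2$ regularity and for strict separation.
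\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with boundary $\G$, and let $T>0$. We consider the system
\begin{equation}\label{bulk}
\dt\rho+\nabla\rho\cdot u-\Delta\mu=0,\qquad
\tau_\Omega\dt\rho-\Delta\rho+\beta(\rho)+\pi(\rho)\ni\mu
\quad\text{in }Q:=\Omega\times(0,T)
\end{equation}
for an order parameter $\rho$ and a chemical potential $\mu$, driven by a prescribed velocity $u$. On $\Sigma:=\G\times(0,T)$ the traces $\rho_\G$ and $\mu_\G$ obey
\begin{equation}\label{bdry}
\dt\rho_\G+\dn\mu-\Delta_\G\mu_\G=0,\qquad
\tau_\G\dt\rho_\G+\dn\rho-\Delta_\G\rho_\G+\beta_\G(\rho_\G)+\pi_\G(\rho_\G)\ni\mu_\G .
\end{equation}
The viscosities $\tau_\Omega,\tau_\G$ are nonnegative. The potentials $f=\hb+\hp$ and $f_\G=\hb_\G+\hp_\G$ have convex parts with subdifferentials $\beta,\beta_\G$, and smooth parts with derivatives $\pi,\pi_\G$. The standard choices are the regular, logarithmic and double obstacle potentials
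\begin{gather*}
f_{reg}(r)=\tfrac14(r^2-1)^2,\qquad f_{2obs}(r)=I_{[-1,1]}(r)-cr^2,\\
f_{log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-cr^2,
\end{gather*}
where $I_A$ is the indicator function of $A$.

Without convection and viscosity, the model is due to Goldstein, Miranville and Schimperna \cite{GMS}. For the full system, Colli, Gilardi and Sprekels \cite{CGS} proved well-posedness, regularity and, in the viscous case, strict separation. They assumed that
\begin{equation}\label{comp}
D(\beta_\G)\subseteq D(\beta)\quad\text{and}\quad|\bo(r)|\le\eta|\bo_\G(r)|+C\quad\text{for all }r\in D(\beta_\G),
\end{equation}
where $^\circ$ denotes the minimal section. This condition excludes the pairs $(f,f_\G)=(f_{log},f_{reg})$, $(f_{log},f_{2obs})$ and $(f_{2obs},f_{reg})$.

Here we remove \eqref{comp}. Since $\rho$ takes values in $J:=\overline{D(\beta)}$, so does its trace. The graph that actually acts on the boundary is therefore
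\begin{equation}\label{gamma}
\gamma:=\partial(\hb_\G+I_J)=\beta_\G+\partial I_J ,
\end{equation}
which equals $\beta_\G$ under \eqref{comp}. With $\gamma$ in place of $\beta_\G$, we show that the problem is well posed for every pair of potentials, and that the second relations in \eqref{bulk} and \eqref{bdry} hold almost everywhere. We then determine when $\gamma$ can be replaced by $\beta_\G$ and, in the viscous case, when $H^2$ regularity and strict separation hold. All three answers depend on the \emph{exposed endpoints}: the finite endpoints $e$ of $J$ with $\hb(e)<+\infty$ and $e\in D(\beta_\G)$.

Let us describe the earlier work. Condition \eqref{comp} goes back to Calatroni and Colli \cite{CaCo} and was used for \eqref{bulk}--\eqref{bdry} with $u=0$ by Colli and Fukao \cite{CF}. It is still assumed in the recent theory of Knopf and Stange \cite{KS} and of Giorgini, Knopf and Stange \cite{GKS}. These papers cover more general bulk--surface couplings and, in \cite{GKS}, rougher velocities; we do not pursue those directions. For a related model, a dominating bulk potential was treated in \cite{GiMS} under a sign condition.

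The closest work is that of Miranville and Zelik \cite{MZ}. They considered a smooth singular $\beta$ on $(-1,1)$, a regular boundary potential and a no-flux condition for $\mu$. They defined solutions through a variational inequality, and showed by a one-dimensional stationary example that the boundary equation can fail. They also proved that it holds if $\hb(\pm1)=+\infty$, and obtained separation for singularities of order $(1-r^2)^{-p}$ with $p>1$. Cherfils, Gatti and Miranville \cite{CGM} extended the variational approach to the model of \cite{GMS}, where solutions had been defined by duality.

We take from \cite{MZ} the idea of estimating the tangential second derivatives together with the $L^1$ norm of $\beta(\rho)$. Reaction terms concentrated where a function reaches the ends of the domain of a convex integrand already appear in Brezis \cite{Br72}. To our knowledge, the following are new: the pointwise formulation for arbitrary graphs, the $H^2$ regularity of solutions that touch a logarithmic singularity on $\G$, and the necessary and sufficient conditions. They come from reducing the elliptic part of the problem to an ordinary differential inclusion on each normal segment.

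Section~\ref{S2} contains the statements, and Section~\ref{S3} the elliptic analysis. Uniqueness and existence are proved in Sections~\ref{S4} and~\ref{S5}. Section~\ref{S6} deals with regularity and separation, and Section~\ref{S7} with the necessity of our conditions.

\section{Statement of the problem and results}\label{S2}

The domain $\Omega$ is bounded, connected and smooth, $\nu$ is its outward normal, and $d$ is the distance from $\G$. We write $H,V,W$ for $L^2(\Omega),H^1(\Omega),H^2(\Omega)$, and $H_\G,V_\G,W_\G$ for the same spaces on $\G$. The norm of $L^p$ is $\|\cdot\|_p$. Bold letters denote pairs $\bv=(v,v_\G)$, and $\one=(1,1)$. We set
\[
\HH:=H\times H_\G,\quad \VV:=\{\bv\in V\times V_\G:\ v_\G=v_{|\G}\},\quad \WW:=(W\times W_\G)\cap\VV .
\]
The inner product of $\HH$ is $(\cdot,\cdot)$, and
\[
a(\bv,\bw):=\iO\nabla v\cdot\nabla w+\iG\nabla_\G v_\G\cdot\nabla_\G w_\G,\qquad
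\mean\bv:=\frac{(\bv,\one)}{|\Omega|+|\G|}.
\]
For $\bw\in\VV^*$ with zero mean, $\NN\bw\in\VV$ is the pair with zero mean such that $a(\NN\bw,\cdot)=\langle\bw,\cdot\rangle$. We put $\|\bw\|_*^2:=a(\NN\bw,\NN\bw)$. We shall use the linear case of \cite[Lemma~3.1]{CGS}: if $\bw\in\VV$, $\bg\in\HH$ and $a(\bw,\cdot)=(\bg,\cdot)$ on $\VV$, then $-\Delta w=g$, $\dn w-\Delta_\G w_\G=g_\G$, and
\begin{equation}\label{lin}
\|\bw\|_\WW\le C_\Omega(\|\bw\|_\VV+\|\bg\|_\HH).
\end{equation}

The following assumptions are in force throughout:
\begin{align}
&\tau_\Omega,\tau_\G\ge0;\quad \hp,\hp_\G\in C^2(\R)\text{ have Lipschitz derivatives }\pi,\pi_\G;\label{h1}\\
&\hb,\hb_\G:\R\to[0,+\infty]\text{ are convex and l.s.c., with }\hb(0)=\hb_\G(0)=0;\label{h2}\\
&u\in L^2(0,T;L^3(\Omega))^3,\quad\operatorname{div}u=0\text{ in }Q,\quad u\cdot\nu=0\text{ on }\Sigma;\label{h3}\\
&\br_0\in\VV,\quad\hb(\rho_0)\in L^1(\Omega),\quad\hb_\G(\rho_{0\G})\in L^1(\G);\label{h4}\\
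&\rho_0\text{ is not identically equal to an endpoint of }J.\label{h5}
\end{align}
Assumptions \eqref{h1}--\eqref{h4} are those of \cite{CGS}. We have dropped \eqref{comp}, and \eqref{h5} replaces the stronger requirement that $m_0:=\mean\br_0$ belong to $\inte D(\beta_\G)$. It cannot be omitted: if $\rho_0$ equals an endpoint $e\notin D(\beta)$, conservation of mass forces $\rho\equiv e$.

We abbreviate $\bt\bv:=(\tau_\Omega v,\tau_\G v_\G)$ and $\bp(\bv):=(\pi(v),\pi_\G(v_\G))$, and write $\bt\dt\br$ for $\dt(\bt\br)$. A \emph{solution} is a triple $(\bmu,\br,\bz)$ with
\begin{gather*}
\bmu\in L^2(0,T;\VV),\qquad\br\in H^1(0,T;\VV^*)\cap L^\infty(0,T;\VV),\\
\bt\dt\br\in L^2(0,T;\HH),\qquad\bz\in L^1(Q)\times L^1(\Sigma),
\end{gather*}
such that $\br(0)=\br_0$ and, a.e.\ in $(0,T)$,
\begin{align}
&\langle\dt\br,\bv\rangle-\iO\rho u\cdot\nabla v+a(\bmu,\bv)=0\quad\text{for all }\bv\in\VV,\label{e1}\\
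&a(\br,\bv)+\iO\zeta v+\iG\zeta_\G v_\G=(\bg,\bv)\quad\text{for all bounded }\bv\in\VV,\label{e2}\\
&\zeta\in\beta(\rho)\ \text{a.e.\ in }\Omega,\qquad\zeta_\G\in\gamma(\rho_\G)\ \text{a.e.\ on }\G,\label{e3}
\end{align}
where
\[
\bg:=\bmu-\bt\dt\br-\bp(\br).
\]
Taking $\bv=\one$ in \eqref{e1} gives $\mean\br(t)=m_0$ for all $t$. Note that $\rho_\G\in J$ and that $\beta_\G\subseteq\gamma$ on $J$. Hence a solution of the \emph{original problem}, in which $\zeta_\G\in\beta_\G(\rho_\G)$, is also a solution in our sense.

Regularity will be measured by
\begin{align*}
\Sn(\br,\bz):={}&\|\rho\|_{W^{2,1}(\Omega)}+\|\rho\|_{W^{1,4}(\Omega)}+\|\rho_\G\|_{W_\G}+\|\dn\rho\|_{H_\G}\\
&+\|\zeta\|_1+\|d^{1/2}\zeta\|_2+\|\zeta_\G\|_{H_\G}+\Bigl(\iG\hb(\rho_\G)\Bigr)^{1/2}.
\end{align*}
The last term involves the \emph{bulk} potential.

\begin{theorem}\label{Tstrong}
Every solution satisfies, a.e.\ in $(0,T)$,
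\begin{gather}
\Sn(\br,\bz)\le C_\Omega(\|\br\|_\VV+\|\bg\|_\HH),\label{S}\\
-\Delta\rho+\zeta=g\ \text{ a.e.\ in }\Omega,\qquad\dn\rho-\Delta_\G\rho_\G+\zeta_\G=g_\G\ \text{ a.e.\ on }\G,\label{pw}
\end{gather}
where $C_\Omega$ depends only on $\Omega$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{Tmain}
Under \eqref{h1}--\eqref{h5} there exists a solution such that
\begin{equation}\label{bound}
\|\bmu\|_{L^2(0,T;\VV)}+\|\br\|_{H^1(0,T;\VV^*)\cap L^\infty(0,T;\VV)}
+\|\bt^{1/2}\dt\br\|_{L^2(0,T;\HH)}+\|\Sn(\br,\bz)\|_{L^2(0,T)}\le K_1 .
\end{equation}
The constant $K_1$ depends only on the structure, $\Omega$, $T$, $\br_0$ and the norm of $u$ in \eqref{h3}. The component $\br$ is unique. The whole solution is unique unless both $\beta(m_0)$ and $\beta_\G(m_0)$ contain more than one point.
\end{theorem}

\begin{theorem}\label{Tdep}
Let $\br_1,\br_2$ correspond to the same initial datum and to velocities $u_1,u_2$. Then
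\[
\|\br_1-\br_2\|_{L^\infty(0,T;\VV^*)\cap L^2(0,T;\VV)}+\|\bt^{1/2}(\br_1-\br_2)\|_{L^\infty(0,T;\HH)}
\le K_2\|u_1-u_2\|_{L^2(0,T;L^3(\Omega))},
\]
where $K_2$ depends on the same quantities as $K_1$, for both velocities.
\end{theorem}

Next we ask when the full regularity of \cite{CGS} holds. Put $b:=\sup J$. We call the right end of $\beta$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(A)] there is $C$ such that every $r\ge0$ in $D(\gamma)$ lies in $D(\beta)$ and satisfies $\bo(r)\le C(\gamma^\circ(r)+e^{Cr})$;
\item[(B)] $b<+\infty$, $b\notin D(\beta)$, and $\displaystyle\limsup_{s\searrow0}\frac{\bo(b-\theta s)}{\bo(b-s)}<\theta^{-1/2}$ for some $\theta\in(0,1)$.
\end{itemize}
Admissibility of the left end is defined by the reflection $r\mapsto-r$.

\begin{theorem}\label{TH2}
If both ends of $\beta$ are admissible, then every solution satisfies $\br\in L^2(0,T;\WW)$ and $\bz\in L^2(0,T;\HH)$.
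\end{theorem}

Condition (A) follows from \eqref{comp}. It also holds for $f_{reg}$ and $f_{2obs}$ whatever $f_\G$ is, while $f_{log}$ satisfies (B). So Theorem~\ref{TH2} covers the three standard bulk potentials with an arbitrary boundary potential.

For the next result we assume that
\begin{equation}\label{visc}
\begin{gathered}
\tau_\Omega,\tau_\G>0,\qquad u\in H^1(0,T;L^{3/2}(\Omega))^3\cap L^\infty(0,T;L^3(\Omega))^3,\\
\br_0\in\WW,\qquad\bo(\rho_0)\in H,\qquad\bo_\G(\rho_{0\G})\in H_\G .
\end{gathered}
\end{equation}

\begin{theorem}\label{Tvisc}
Assume \eqref{visc}. Then every solution satisfies
\[
\br\in W^{1,\infty}(0,T;\HH)\cap H^1(0,T;\VV),\quad\Sn(\br,\bz)\in L^\infty(0,T),\quad\rho\in C^0(\overline Q),\quad\mu\in L^\infty(Q).
\]
If moreover $\rho_0(\overline\Omega)\subset D(\beta)$, the following statements hold.
\begin{itemize}
\item[i)] Let $e\notin D(\beta)$ be a finite endpoint of $J$. There is $c_0>0$ such that $|\rho-e|\ge c_0d$ in $\overline Q$. If $e$ is not exposed, then $\min_{\overline Q}|\rho-e|>0$.
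\item[ii)] If $\bo$ is square integrable near every exposed endpoint, then $\br,\bmu\in L^\infty(0,T;\WW)$ and $\bz\in L^\infty(0,T;\HH)$.
\end{itemize}
\end{theorem}

Exposed endpoints are really reached, even from constant initial data.

\begin{theorem}\label{Tcontact}
Let $b=\sup J>0$ be exposed, let $u=0$, and let $\rho_0\equiv m\in(0,b)$. If $b\in D(\beta)$, replace $\pi_\G$ by $\pi_\G-(b-m)^{-1}$; otherwise leave it unchanged. Choose any solution for each $m$. Then, as $m\nearrow b$,
\[
\zeta_\G\to+\infty\ \text{ in measure on }\Sigma\qquad\text{and}\qquad|\{\rho_\G=b\}|\to|\Sigma| .
\]
If $\int_0^b|\bo|^q=+\infty$ for some $q>1$, then $\zeta\notin L^q(Q)$ for $m$ close to $b$.
\end{theorem}

In the next statement, $\Omega$, $T$, the viscosities and the two graphs are fixed. The word ``data'' refers to $\pi,\pi_\G,u,\br_0$.

\begin{corollary}\label{Ciff}
Let $0\in\inte J$.
\begin{itemize}
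\item[a)] The original problem is solvable for all data if and only if no exposed endpoint is interior to $D(\beta_\G)$.
\end{itemize}
Now let $\tau_\Omega,\tau_\G>0$, and consider the data that satisfy \eqref{visc} and $\rho_0(\overline\Omega)\subset D(\beta)$.
\begin{itemize}
\item[b)] We have $\br\in L^\infty(0,T;\WW)$ for all such data if and only if $\bo$ is square integrable near every exposed endpoint.
\item[c)] If $D(\beta)$ is open, then $\rho(\overline Q)$ is a compact subset of $D(\beta)$ for all such data if and only if there is no exposed endpoint.
\end{itemize}
\end{corollary}

\begin{remark}
For $(f_{log},f_{2obs})$ we have $\gamma=\beta_\G$, so the original problem has a unique solution, with $\br\in L^2(0,T;\WW)$. For $(f_{log},f_{reg})$, the original problem has no solution when $u=0$ and $\rho_0$ is a constant close to $1$. The problem with $\gamma$ has exactly one, with the same regularity.

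If $\bo(b-s)\sim s^{-p}$, then (B) means $p<1/2$. By Theorem~\ref{Tcontact}, the conclusion of Theorem~\ref{TH2} can fail for each $p\in[1/2,1)$, so this threshold is optimal. The example $\bo(b-s)\sim s^{-1}|\ln s|^{-2}$ shows that $\|\zeta\|_1$ in \eqref{S} cannot be replaced by $\|\zeta\|_q$ for any $q>1$.

Two questions are not settled here. The exact criterion b) is proved only under \eqref{visc}; for finite energy data we have the sufficient condition of Theorem~\ref{TH2}, where (B) does not cover $p\ge1$. We also make no claim on uniform separation for $f_{log}$ in the pure case, which is a known open problem in three dimensions.
\end{remark}

Below, $c$ denotes constants that may change from line to line and are independent of the approximation parameters.

\section{Strong solutions}\label{S3}

Define the convex l.s.c.\ functional $\Phi:\HH\to[0,+\infty]$ by
\[
\Phi(\bv):=\frac12a(\bv,\bv)+\iO\hb(v)+\iG\hb_\G(v_\G)\quad\text{if }\bv\in\VV,
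\]
and $\Phi:=+\infty$ elsewhere. Let $\hb_\eps,\hb_{\G,\eps}$ be the Moreau envelopes of $\hb,\hb_\G$. Their derivatives $\beta_\eps,\beta_{\G,\eps}$ are the Yosida approximations, and we denote the corresponding functional by $\Phi_\eps$. Since $\Phi_\eps\nearrow\Phi$ as $\eps\searrow0$,
\begin{equation}\label{liminf}
\Phi(\bv)\le\liminf\Phi_\eps(\bv_\eps)\quad\text{whenever }\bv_\eps\to\bv\text{ weakly in }\HH .
\end{equation}

For small $\delta>0$, the map $(y,s)\mapsto y-s\nu(y)$ identifies $\G\times[0,3\delta]$ with $\{d\le3\delta\}$. In these coordinates a prime denotes $\partial_s$, and $\nabla_\G,\Delta_\G$ act on $y$. We have $\dn v=-v'(\cdot,0)$ and
\[
\Delta v=v''+kv'+\Delta_sv,
\]
where $k$ is smooth and $\Delta_s$ is the Laplace--Beltrami operator of $\{d=s\}$, pulled back to $\G$. Its coefficients are smooth in $s$, and $\Delta_0=\Delta_\G$. So we can fix $\delta$ such that
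\begin{equation}\label{pert}
\|(\Delta_s-\Delta_\G)w\|_{H_\G}\le\tfrac12(\|\Delta_\G w\|_{H_\G}+\|w\|_{H_\G})\quad\text{for }w\in W_\G,\ 0\le s\le3\delta .
\end{equation}

Theorem~\ref{Tstrong} follows by applying the next lemma at almost every time.

\begin{lemma}\label{Lell}
Let $\br\in\VV$ and $\bg\in\HH$. Then $\bg\in\partial\Phi(\br)$ if and only if \eqref{e2}--\eqref{e3} hold for some $\bz\in L^1(\Omega)\times L^1(\G)$. In this case $\bz$ is unique, $\rho\in H^2_{loc}(\Omega)$, and \eqref{S}--\eqref{pw} hold. Moreover, set
\[
G:=g+k\rho'+\Delta_s\rho,\qquad G_\G:=g_\G+\Delta_\G\rho_\G,\qquad M:=\|\br\|_\VV+\|\bg\|_\HH .
\]
For a.e.\ $y\in\G$, the function $\rho(y,\cdot)$ belongs to $W^{2,1}(0,\delta)\subset C^1[0,\delta]$ and solves
\begin{equation}\label{ode}
-\rho''+\zeta=G\ \text{ in }(0,\delta),\qquad-\rho'(0)+\zeta_\G=G_\G .
\end{equation}
For all $\alpha,\alpha_\G\in\R$ we have
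\begin{gather}
\|G-\alpha\|_{L^2(\G\times(0,\delta))}+\|G_\G-\alpha_\G\|_{H_\G}\le C_\Omega\bigl(\|\br\|_\VV+\|\bg-(\alpha,\alpha_\G)\|_\HH\bigr),\label{Gest}\\
\|\zeta\|_{L^2(\G;L^1(0,\delta))}\le C_\Omega M.\label{mixed}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $c$ depends only on $\Omega$. Assume first that $\bg\in\partial\Phi(\br)$.

\step{Regularization}
The pair $\br$ minimizes $F(\bv):=\Phi(\bv)+\frac12\|\bv\|_\HH^2-(\bg+\br,\bv)$. Let $\br_\eps$ minimize the functional $F_\eps$ built in the same way from $\Phi_\eps$. Since $F_\eps(\br_\eps)\le F_\eps(0)=0$, the family $\br_\eps$ is bounded in $\VV$. Thus \eqref{liminf} gives $\liminf F_\eps(\br_\eps)\ge F(\br)$. By strong convexity,
\[
\tfrac12\|\br-\br_\eps\|_\VV^2\le F_\eps(\br)-F_\eps(\br_\eps)\le F(\br)-F_\eps(\br_\eps),
\]
so $\br_\eps\to\br$ in $\VV$. By \eqref{lin}, $\br_\eps\in\WW$, and it solves \eqref{pw} with
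\[
\bz_\eps:=(\beta_\eps(\rho_\eps),\beta_{\G,\eps}(\rho_{\G,\eps})),\qquad\bg_\eps:=\bg+\br-\br_\eps .
\]
In the next three steps we omit the index $\eps$ from $\br_\eps,\bz_\eps,\bg_\eps$ and from the associated $G,G_\G,M$.

\step{First estimate}
Let $\chi(s)$ be smooth, with $\chi=1$ on $[0,2\delta]$ and $\chi(3\delta)=0$. Write $\iint$ for integration over $\G\times(0,3\delta)$ with the product measure. Then
\[
\iint\chi^2\rho''\Delta_\G\rho=\iint\chi^2|\nabla_\G\rho'|^2-2\iint\chi\chi'\rho'\Delta_\G\rho-\iG\rho'(\cdot,0)\Delta_\G\rho_\G .
\]
To justify this for $\br\in\WW$, project on finitely many eigenfunctions of $\Delta_\G$, integrate by parts, and pass to the limit.

Multiply the bulk equation by $-\chi^2\Delta_\G\rho$ and the boundary equation by $-\Delta_\G\rho_\G$, integrate, and add. The two terms containing $\rho'(\cdot,0)$ cancel. The terms containing $\zeta$ and $\zeta_\G$ are nonnegative by monotonicity, and constants are orthogonal to the range of $\Delta_\G$. Hence
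\begin{align*}
&\iint\chi^2\bigl(|\nabla_\G\rho'|^2+\Delta_s\rho\,\Delta_\G\rho\bigr)+\iG|\Delta_\G\rho_\G|^2\\
&\qquad\le\iint\bigl(2\chi'\rho'-\chi(g-\alpha+k\rho')\bigr)\chi\Delta_\G\rho-\iG(g_\G-\alpha_\G)\Delta_\G\rho_\G .
\end{align*}
By \eqref{pert}, Young's inequality and elliptic regularity on $\G$,
\begin{equation}\label{tang}
\|\rho'\|_{L^2(0,2\delta;V_\G)}+\|\rho\|_{L^2(0,2\delta;W_\G)}+\|\rho_\G\|_{W_\G}\le c\bigl(\|\br\|_\VV+\|\bg-(\alpha,\alpha_\G)\|_\HH\bigr).
\end{equation}
This gives \eqref{Gest}, even with $2\delta$ in place of $\delta$.

\step{Second estimate}
Set
\[
N(y):=\|G(y,\cdot)\|_{L^2(0,2\delta)}+|G_\G(y)|+\|\rho(y,\cdot)\|_{H^1(0,2\delta)},
\]
so that $\|N\|_{H_\G}\le cM$. For a.e.\ $y$, equation \eqref{ode} holds on $(0,2\delta)$. Test it by $\min\{1,2-s/\delta\}\tanh(n\rho)$ and let $n\to\infty$. Since $\zeta\rho\ge0$ and $\zeta_\G\rho_\G\ge0$, we obtain
\[
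\int_0^\delta|\zeta|\,ds+|\zeta_\G|\le cN .
\]
Then \eqref{ode} gives $\max_{[0,\delta]}|\rho'|\le cN$. Using $\hb_\eps(\rho)\le\zeta\rho$, we infer that
\[
\hb_\eps(\rho_\G)\le\frac1\delta\int_0^\delta\zeta\rho\,ds+\int_0^\delta|\zeta\rho'|\,ds\le cN^2 .
\]
Therefore \eqref{mixed} holds, and $\iG\hb_\eps(\rho_\G)\le cM^2$.

\step{Third estimate}
Let $\varphi$ solve $-\Delta\varphi=1$ in $\Omega$ with $\varphi=0$ on $\G$. It is smooth and comparable to $d$. Testing the bulk equation by $\varphi\zeta$ gives
\[
\iO\varphi\zeta^2\le\iO\varphi g\zeta-\iO\nabla\varphi\cdot\nabla\hb_\eps(\rho)
=\iO\varphi g\zeta-\iO\hb_\eps(\rho)-\iG\hb_\eps(\rho_\G)\,\dn\varphi .
\]
Hence $\|d^{1/2}\zeta\|_2\le cM$.

\step{Passage to the limit}
Along a subsequence, $\zeta_\eps\to\zeta$ weakly in $L^2_{loc}(\Omega)$. The strong convergence of $\rho_\eps$ yields $\zeta\in\beta(\rho)$. Also $-\Delta\rho+\zeta=g$, so $\rho\in H^2_{loc}(\Omega)$ and $\|\rho\|_{H^2(\{d>\delta/2\})}\le cM$. By lower semicontinuity, the limit inherits \eqref{tang}, \eqref{Gest} and the bounds for $d^{1/2}\zeta$ and $\iG\hb(\rho_\G)$. It also inherits \eqref{mixed}: argue on $\G\times(\sigma,\delta)$ and let $\sigma\searrow0$.

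Thus $\rho''=\zeta-G\in L^2(\G;L^1(0,\delta))$. Consequently
\[
\|\rho\|_{W^{2,1}(\Omega)}+\|\rho'\|_{L^2(\G;C^0[0,\delta])}\le cM,
\]
which also bounds $\dn\rho$ in $H_\G$. By \eqref{tang}, the tangential derivatives of $\rho$ are bounded in $H^1(\G\times(0,\delta))$, hence in $L^4$. For the normal derivative, Ladyzhenskaya's inequality on $\G$ gives
\[
\int_0^\delta\!\!\iG|\rho'|^4\le c\sup_{0<s<\delta}\|\rho'(s)\|_{H_\G}^2\int_0^\delta\|\rho'(s)\|_{V_\G}^2\,ds\le cM^4 .
\]
So $\|\rho\|_{W^{1,4}(\Omega)}\le cM$, and in particular $\rho$ is bounded.

We now \emph{define} $\zeta_\G:=G_\G-\dn\rho$. It need not be the limit of $\zeta_{\G,\eps}$. With this definition, \eqref{S}, \eqref{pw} and \eqref{ode} hold. Green's formula for $\rho\in W^{2,1}(\Omega)\cap V$ gives \eqref{e2} for smooth test functions. The general case follows by bounded approximation in $V$.

\step{Identification of $\zeta_\G$}
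Let $r\in D(\hb)\cap D(\hb_\G)$, and let $\chi\in C^\infty(\overline\Omega)$ with $0\le\chi\le1$. Put $\bv:=\chi(r\one-\br)$. For $0<h\le1$ we have $\Phi(\br+h\bv)-\Phi(\br)\ge h(\bg,\bv)$. By convexity, letting $h\searrow0$,
\[
a(\br,\bv)+\iO\chi\bigl(\hb(r)-\hb(\rho)\bigr)+\iG\chi\bigl(\hb_\G(r)-\hb_\G(\rho_\G)\bigr)\ge(\bg,\bv).
\]
Subtracting \eqref{e2}, we get
\[
\iO\chi\bigl[\hb(r)-\hb(\rho)-\zeta(r-\rho)\bigr]+\iG\chi\bigl[\hb_\G(r)-\hb_\G(\rho_\G)-\zeta_\G(r-\rho_\G)\bigr]\ge0 .
\]
Both brackets are integrable. Keep the trace of $\chi$ fixed and shrink its support to $\G$. The first integral tends to zero, so the second bracket is nonnegative a.e.\ on $\G$.

This holds simultaneously for $r$ in a countable dense subset of $D(\hb)\cap D(\hb_\G)$. That subset is dense in $J\cap D(\hb_\G)$, because both domains are intervals containing $0$. Moreover $\hb_\G$ is continuous on its domain, and $\rho_\G\in J$. We conclude that $\zeta_\G\in\partial(\hb_\G+I_J)(\rho_\G)=\gamma(\rho_\G)$.

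\step{The converse}
Let $(\br,\bz,\bg)$ satisfy \eqref{e2}--\eqref{e3}. Choose $\tilde\br$ and $\tilde\bg\in\partial\Phi(\tilde\br)$ with $\tilde\br+\tilde\bg=\br+\bg$. By the first part, \eqref{e2}--\eqref{e3} hold for $\tilde\br,\tilde\bg$ and some $\tilde\bz$. Test the difference by the truncation $\bv$ of $\br-\tilde\br$ at the levels $\pm1$. Monotonicity gives
\[
0\le(\bg-\tilde\bg,\bv)=-(\br-\tilde\br,\bv).
\]
Hence $\br=\tilde\br$ and $\bg=\tilde\bg$. Finally, \eqref{e2} determines $\bz$.
\end{proof}

Since $\br$ is bounded whenever $\partial\Phi(\br)\ne\emptyset$, we may test \eqref{e2} by differences of such pairs. This gives
\begin{equation}\label{mon}
(\bg_1-\bg_2,\br_1-\br_2)\ge a(\br_1-\br_2,\br_1-\br_2)\quad\text{if }\bg_i\in\partial\Phi(\br_i).
\end{equation}

\section{Continuous dependence and uniqueness}\label{S4}

\step{Proof of Theorem~\ref{Tdep}}
For pairs with zero mean, put $\|\bw\|_\tau^2:=\|\bw\|_*^2+(\bt\bw,\bw)$. Let $\bw:=\br_1-\br_2$ and $\bx:=\NN\bw$, and test the difference of the equations \eqref{e1} by $\bx$. We have $a(\bmu_1-\bmu_2,\bx)=(\bmu_1-\bmu_2,\bw)$. So the definition of $\bg$ and \eqref{mon} give
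\begin{equation}\label{diff}
\frac12\frac d{dt}\|\bw\|_\tau^2+a(\bw,\bw)\le c\|\bw\|_\HH^2+\iO\bigl(wu_1+\rho_2(u_1-u_2)\bigr)\cdot\nabla\xi .
\end{equation}
Now $\|\bw\|_\HH^2=a(\bw,\bx)\le a(\bw,\bw)^{1/2}\|\bw\|_*$, and $\|\bw\|_\VV^2\le c\,a(\bw,\bw)$. By the H\"older, Sobolev and Young inequalities, the right-hand side of \eqref{diff} is at most
\[
\tfrac12a(\bw,\bw)+c(1+\|u_1\|_3^2)\|\bw\|_*^2+c\|\rho_2\|_V^2\|u_1-u_2\|_3^2 .
\]
Gronwall's lemma yields the estimate, with a constant involving $\|\rho_2\|_{L^\infty(0,T;V)}$. In particular $\br$ is unique, so this norm is controlled by \eqref{bound}, which is proved in Section~\ref{S5}.\qed

\step{Uniqueness of the whole solution}
Two solutions with the same data have the same $\br$. By \eqref{e1} and \eqref{e2},
\[
\bmu_1-\bmu_2=\bz_1-\bz_2=\phi(t)\one
\]
for some function $\phi$. If $\phi(t)\ne0$, then $\rho(t)$ takes almost all its values in the countable set where $\beta$ is multivalued. Thus $\nabla\rho(t)=0$ a.e., and $\rho(t)\equiv m_0$. By \eqref{h5}, $m_0\in\inte J$, so $\gamma(m_0)=\beta_\G(m_0)$. It follows that both $\beta(m_0)$ and $\beta_\G(m_0)$ contain more than one point.\qed

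\section{Approximation and existence}\label{S5}

We use the following case of \cite[Theorem~2.3]{CGS}. Assume \eqref{h1}--\eqref{h4} and \eqref{comp}, with positive viscosities and Lipschitz continuous $\beta,\beta_\G$. Then there is a solution with $\br\in H^1(0,T;\HH)\cap L^2(0,T;\WW)$.

Apply this with $\bt_\eps:=(\tau_\Omega+\eps,\tau_\G+\eps)$, the graphs $\beta_\eps$ and $\beta_{\G,\eps}+\mathrm{id}$, and the perturbations $\pi$ and $\pi_\G-\mathrm{id}$. Condition \eqref{comp} holds because
\[
|\beta_\eps(r)|\le|r|/\eps\le|\beta_{\G,\eps}(r)+r|/\eps .
\]
The two copies of the identity cancel. So we obtain $(\bmu_\eps,\br_\eps)$ satisfying \eqref{e1}, the initial condition, and
\[
\bg_\eps:=\bmu_\eps-\bt_\eps\dt\br_\eps-\bp(\br_\eps)\in\partial\Phi_\eps(\br_\eps).
\]

\step{First a priori estimate}
Let $E_\eps(\bv):=\Phi_\eps(\bv)+\iO\hp(v)+\iG\hp_\G(v_\G)$, and define $E$ in the same way from $\Phi$. Test \eqref{e1} by $\bmu_\eps$ and use the chain rule \cite[Lemme~3.3]{Br73}. This gives
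\begin{equation}\label{eneps}
\frac d{dt}E_\eps(\br_\eps)+a(\bmu_\eps,\bmu_\eps)+(\bt_\eps\dt\br_\eps,\dt\br_\eps)=\iO\rho_\eps u\cdot\nabla\mu_\eps .
\end{equation}
Fix $\kappa$, independent of $\eps$, such that $E_\eps(\bv)+\kappa(1+\|\bv\|_\HH^2)\ge\frac12\|\bv\|_\VV^2$. Add to \eqref{eneps} equation \eqref{e1} tested by $2\kappa\br_\eps$. The resulting right-hand side is
\[
\iO\rho_\eps u\cdot\nabla(\mu_\eps+2\kappa\rho_\eps)-2\kappa\,a(\bmu_\eps,\br_\eps)
\le\tfrac12a(\bmu_\eps,\bmu_\eps)+c(1+\|u\|_3^2)\|\br_\eps\|_\VV^2 .
\]
Since $E_\eps(\br_0)\le E(\br_0)$, Gronwall's lemma and a comparison in \eqref{e1} yield
\begin{equation}\label{ap1}
\|\br_\eps\|_{L^\infty(0,T;\VV)\cap H^1(0,T;\VV^*)}^2+\int_0^T\bigl[a(\bmu_\eps,\bmu_\eps)+(\bt_\eps\dt\br_\eps,\dt\br_\eps)\bigr]\le c .
\end{equation}

\step{Second a priori estimate}
By \eqref{h5}, there are $r_\pm\in D(\beta)$ such that the sets $\{\rho_0<r_+\}$ and $\{\rho_0>r_-\}$ have positive measure. For a suitable $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, the pairs
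\[
\bv_+:=\br_0+(\chi(r_+-\rho_0)^+,0),\qquad\bv_-:=\br_0-(\chi(\rho_0-r_-)^+,0)
\]
satisfy $\mean\bv_-<m_0<\mean\bv_+$. They belong to $D(\Phi)$ by convexity. Hence
\[
(\bg_\eps,\bv_\pm-\br_\eps)\le\Phi_\eps(\bv_\pm)\le\Phi(\bv_\pm).
\]
The numbers $(\one,\bv_\pm-\br_\eps)$ are nonzero constants of opposite signs. With $\alpha_\eps:=\mean\bmu_\eps$, it follows that
\begin{equation}\label{meanmu}
|\alpha_\eps|\le c\bigl(1+\|\bg_\eps-\alpha_\eps\one\|_\HH\bigr)\quad\text{a.e.\ in }(0,T).
\end{equation}
The right-hand side is bounded in $L^2(0,T)$ by \eqref{ap1} and the Poincar\'e inequality. Thus $\bmu_\eps$ is bounded in $L^2(0,T;\VV)$, and $\bg_\eps$ in $L^2(0,T;\HH)$.

\step{Conclusion}
By weak compactness and \cite[Sect.~8, Cor.~4]{Simon}, a subsequence converges weakly or weakly star in the above spaces, and $\br_\eps\to\br$ in $C^0([0,T];\HH)$. The limit satisfies \eqref{e1} and the initial condition. The weak limit of $\bg_\eps$ is $\bg=\bmu-\bt\dt\br-\bp(\br)$. For $\bv\in L^2(0,T;\HH)$ we have
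\[
\int_0^T(\bg_\eps,\bv-\br_\eps)+\int_0^T\Phi_\eps(\br_\eps)\le\int_0^T\Phi(\bv).
\]
By \eqref{liminf} and Fatou's lemma, the same inequality holds for $\bg$, $\br$ and $\Phi$. Therefore $\bg\in\partial\Phi(\br)$ a.e.\ in $(0,T)$; see \cite[Prop.~2.16]{Br73}.

Lemma~\ref{Lell} now provides $\bz$, which is measurable in time by \eqref{pw}. Estimate \eqref{bound} follows from lower semicontinuity and \eqref{S}. This completes the proof of Theorem~\ref{Tmain}.\qed

\medskip
We record two further facts. The proof of \eqref{meanmu} applies to every solution, with $\Phi$ in place of $\Phi_\eps$. Also, if $u=0$, passing to the limit in \eqref{eneps} gives
\begin{equation}\label{energy}
E(\br(t))+\int_0^t\bigl[a(\bmu,\bmu)+\|\bt^{1/2}\dt\br\|_\HH^2\bigr]\le E(\br_0)\quad\text{for all }t\in[0,T].
\end{equation}
This holds for every solution, since $\br$ and $a(\bmu,\bmu)$ are unique.

\section{Complements}\label{S6}

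On the set where $\zeta\ne\bo(\rho)$, the function $\rho(t)\in H^2_{loc}(\Omega)$ takes countably many values. Hence $\Delta\rho=0$ a.e.\ on that set, and
\begin{equation}\label{sel}
|\zeta|\le|\bo(\rho)|+|g| .
\end{equation}
If $\zeta\in H$, then \eqref{e2} extends to all $\bv\in\VV$ and \eqref{lin} applies. So $H^2$ regularity reduces to an $L^2$ bound for $\bo(\rho)$.

\step{Proof of Theorem~\ref{TH2}}
By symmetry, it suffices to show that $Z:=\bo(\rho)^+$ satisfies $\|Z\|_2\le c(1+M)$ at almost every time, with $M$ as in Lemma~\ref{Lell}.

\emph{Case (A).} Test the bulk equation by $\beta_\eps(\rho)^+$. Since $\zeta\beta_\eps(\rho)^+\ge|\beta_\eps(\rho)^+|^2$, we find that
\[
\|\beta_\eps(\rho)^+\|_2^2\le\|g\|_2^2+2\|\dn\rho\|_{H_\G}\|\beta_\eps(\rho_\G)^+\|_{H_\G}.
\]
By (A), $\beta_\eps(\rho_\G)^+\le C(|\zeta_\G|+e^{C|\rho_\G|})$. The exponential is bounded in $L^\infty(0,T;H_\G)$ by Trudinger's inequality on $\G$. We conclude by using \eqref{S} and letting $\eps\searrow0$.

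\emph{Case (B).} We prove a level set inequality on each normal segment, in the spirit of the good-$\lambda$ method (see, e.g., \cite{CaPe}). Put $B(\sigma):=\bo(b-\sigma)$ for $0<\sigma\le b$, and $B(\sigma):=0$ for $\sigma>b$. This function is nonincreasing and tends to $+\infty$ at $0$. By (B), there are $\Lambda>1$ and $\sigma_0\in(0,b)$ such that
\[
\theta\Lambda^2<1\qquad\text{and}\qquad B(\theta\sigma)\le\Lambda B(\sigma)\quad\text{for }0<\sigma\le\sigma_0 .
\]
Fix $y$ for which \eqref{ode} holds, and let $v:=b-\rho(y,\cdot)$. Then $v>0$ a.e., $-v''=\zeta-G$ and $Z=B(v)\le\zeta^+$. Choose $s_*\in(\delta/2,\delta)$ with $v(s_*)>0$ and $B(v(s_*))\le\frac2\delta\|\zeta\|_{L^1(0,\delta)}$. Set
\[
\lambda_1:=\max\{B(\sigma_0/2),B(v(s_*))\},\qquad\omega(\lambda):=|\{s\in(0,s_*):Z(s)>\lambda\}| .
\]
We claim that
\begin{equation}\label{good}
\omega(\Lambda\lambda)\le\theta\,\omega(\lambda)+\frac4\lambda\int_0^\delta(G-\lambda/2)^+\,ds\quad\text{for }\lambda>\lambda_1 .
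\end{equation}

Let $\sigma:=\sup\{\sigma':B(\sigma')>\lambda\}$, so that $0<\sigma\le\sigma_0/2$ and $v(s_*)\ge\sigma$. If $v>\theta\sigma$, then $v\ge\theta\sigma'$ for some $\sigma'\in(\sigma,\sigma_0]$, and so $B(v)\le\Lambda B(\sigma')\le\Lambda\lambda$. Therefore $\{Z>\Lambda\lambda\}\subseteq\{v\le\theta\sigma\}$.

On the open set $U:=\{s\in(0,s_*):v(s)<\sigma\}$ we have $\zeta\ge Z>\lambda$ a.e. Thus $|U|\le\omega(\lambda)$, and
\[
-v''\ge\lambda/2-p\ \text{ on }U,\qquad\text{where }p:=(G-\lambda/2)^+ .
\]
Let $(s_1,s_2)$ be a component of $U$, of length $\ell$. Then $v(s_1)\ge0$ and $v(s_2)=\sigma$. The Green function $\mathcal G$ of this interval satisfies $0\le\mathcal G(s,\cdot)\le\mathcal G(s,s)$ and $\int\mathcal G(s,\cdot)=\frac\ell2\mathcal G(s,s)$. Hence
\[
v(s)\ge\sigma\,\frac{s-s_1}\ell+\mathcal G(s,s)\Bigl(\frac{\lambda\ell}4-\int_{s_1}^{s_2}p\Bigr).
\]
If the last parenthesis is nonnegative, the set $\{v\le\theta\sigma\}$ has measure at most $\theta\ell$ in this component. Otherwise $\ell<\frac4\lambda\int_{s_1}^{s_2}p$. Summing over the components proves \eqref{good}.

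Multiply \eqref{good} by $\lambda$ and integrate over $(\lambda_1,n)$, with $n>\Lambda\lambda_1$. After a change of variable on the left, we obtain
\[
(\Lambda^{-2}-\theta)\int_{\Lambda\lambda_1}^n\lambda\,\omega(\lambda)\,d\lambda\le c\lambda_1^2+4\int_0^\delta G^2\,ds .
\]
Letting $n\to\infty$, we deduce that
\[
\int_0^{\delta/2}Z^2\,ds\le c\bigl(1+\|\zeta\|_{L^1(0,\delta)}^2+\|G\|_{L^2(0,\delta)}^2\bigr).
\]
Now integrate over $\G$ and use \eqref{Gest} and \eqref{mixed}. On $\{d>\delta/2\}$, use the bound for $d^{1/2}\zeta$.\qed

\medskip
The remaining steps of this section prove Theorem~\ref{Tvisc}. Under \eqref{visc}, the norms $\|\cdot\|_\tau$ and $\|\cdot\|_\HH$ are equivalent on pairs with zero mean. Moreover, there exists $\bg_0\in\partial\Phi(\br_0)$.

\step{Regularity in time}
Let $\bw:=\br-\br_0$ and $\bx:=\NN\bw$, and test \eqref{e1} by $\bx$. By \eqref{mon},
\[
\frac12\frac d{dt}\|\bw\|_\tau^2\le-(\bg_0+\bp(\br),\bw)+\iO\rho u\cdot\nabla\xi\le c\|\bw\|_\tau .
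\]
Hence $\|\br(h)-\br_0\|_\HH\le ch$. Next, apply \eqref{diff} to $\br(\cdot+h)$ and $\br$, so that now $\bw=\br(\cdot+h)-\br$. By \eqref{lin}, $\|\nabla\xi\|_6\le c\|\bw\|_\HH$. So the integral in \eqref{diff} is at most
\[
c\bigl(\|w\|_2\|u(\cdot+h)\|_3+\|\rho\|_6\|u(\cdot+h)-u\|_{3/2}\bigr)\|\bw\|_\HH .
\]
Gronwall's lemma bounds $\bw/h$ in $L^\infty(0,T-h;\HH)\cap L^2(0,T-h;\VV)$, uniformly in $h$. This gives $\br\in W^{1,\infty}(0,T;\HH)\cap H^1(0,T;\VV)$.

\step{Boundedness}
Testing \eqref{e1} by $\bmu-(\mean\bmu)\one$ shows that $a(\bmu,\bmu)\in L^\infty(0,T)$. By \eqref{meanmu}, $\bmu\in L^\infty(0,T;\VV)$. Thus $\Sn(\br,\bz)\in L^\infty(0,T)$ by \eqref{S}. In particular $\rho\in L^\infty(0,T;W^{1,4}(\Omega))$, and $\rho\in C^0(\overline Q)$ by \cite[Sect.~8, Cor.~4]{Simon}.

It follows that $u\cdot\nabla\rho\in L^\infty(0,T;L^{12/7}(\Omega))$. Let $z(t)\in W^{2,12/7}(\Omega)$ solve $\Delta z=u\cdot\nabla\rho$ with zero trace. By the embedding and trace theorems, $z$ is bounded in $V\cap L^\infty(\Omega)$ and $\dn z$ is bounded in $L^{8/3}(\G)$, uniformly in time. By \eqref{e1} and \eqref{h3},
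\[
a(\bmu-(z,0),\bv)=-(\dt\br+(0,\dn z),\bv)\quad\text{for all }\bv\in\VV .
\]
So \eqref{lin} gives $\bmu-(z,0)\in L^\infty(0,T;\WW)$. Hence $\mu$ and $\mu_\G$ are bounded.

\step{Separation}
By symmetry, let $e=b\notin D(\beta)$. Then $b>0$ and $\bo(r)\to+\infty$ as $r\nearrow b$. Let $L\ge1$ bound $|\mu-\pi(\rho)|$ and $|\mu_\G-\pi_\G(\rho_\G)|$.

Suppose that $\psi\in W^{2,1}(\Omega)\cap W^{1,\infty}(\Omega)$ is constant on $\G$, satisfies $\psi\ge\rho_0$, and fulfills
\begin{equation}\label{barrier}
-\Delta\psi+\bo(\psi)\ge L\ \text{ a.e.\ in }\Omega,\qquad\dn\psi+\zeta_\G\ge L\ \text{ a.e.\ on }\{\rho_\G>\psi\}.
\end{equation}
Test \eqref{e2} by $\bw:=((\rho-\psi)^+,(\rho_\G-\psi)^+)$. Since $\zeta\ge\bo(\psi)$ where $\rho>\psi$, we get $\frac d{dt}(\bt\bw,\bw)\le0$. Hence $\rho\le\psi$.

Choose $r_1\in(0,b)$ so close to $b$ that $r_1\ge\max\rho_0$, $\bo(r_1)\ge4L$, and
\[
\eta_1:=\Bigl(\frac{b-r_1}{\bo(r_1)}\Bigr)^{1/2}\quad\text{satisfies}\quad2\eta_1<\delta,\quad4\eta_1\|k\|_\infty\le1 .
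\]
If $b\notin D(\beta_\G)$, we may also arrange that every element of $\gamma(r)$ exceeds $L$ for $r>r_1$. Then $\psi\equiv r_1$ satisfies \eqref{barrier}, and $\rho\le r_1$.

If $b\in D(\beta_\G)$, we choose a number $r_2$ as follows. When $\hb(b)=+\infty$, take $r_2\in(r_1,b)$ with $\hb(r_2)-\hb(r_1)=L^2$. Otherwise take $r_2:=b$. Let $Y$ solve
\[
Y'=-\bigl(\hb(Y)-\hb(r_1)\bigr)^{1/2},\qquad Y(0)=r_2 .
\]
Since $\hb(r)-\hb(r_1)\ge\bo(r_1)(r-r_1)$, the function $Y$ reaches $r_1$, with zero slope, at some $\ell\le2\eta_1$. Extend it by $r_1$ and put $\psi:=Y(d)$. Almost everywhere in $(0,\ell)$,
\[
Y''=\tfrac12\bo(Y),\qquad|Y'|\le\bigl((b-r_1)\bo(Y)\bigr)^{1/2}\le\eta_1\bo(Y).
\]
So $\psi$ has the required regularity, and $\Delta\psi\le\frac34\bo(\psi)$. This gives the first inequality in \eqref{barrier}.

If $r_2<b$, the second inequality holds because $\dn\psi=L$ and $\zeta_\G\ge0$ where $\rho_\G>0$. Then $\rho\le r_2<b$. If $r_2=b$, the set $\{\rho_\G>\psi\}$ is empty. The convexity of $Y$ then gives $b-\rho\ge(b-r_1)\min\{1,d/\ell\}$. This proves i).

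\step{Proof of ii)}
We bound $\bo(\rho)^+$; the negative part is symmetric. Since $\rho$ is bounded, $\bo(\rho)^+$ is bounded if $b=+\infty$ or $b\in D(\beta)$. By i), it is also bounded if $b$ is not exposed. In the remaining case, i) gives $\bo(\rho)^+\le\bo(b-c_0d)$ for a small $c_0>0$, and the right-hand side belongs to $H$ by assumption.

By \eqref{sel} and \eqref{lin}, $\bz\in L^\infty(0,T;\HH)$ and $\br\in L^\infty(0,T;\WW)$. Then $u\cdot\nabla\rho\in L^\infty(0,T;H)$, and \eqref{lin} applied to \eqref{e1} gives $\bmu\in L^\infty(0,T;\WW)$.\qed

\section{Necessity of the conditions}\label{S7}

We first prove Theorem~\ref{Tcontact}. Let $K:=(b-m)^{-1}$ if $b\in D(\beta)$, and $K:=0$ otherwise. The symbols $E$ and $\bp$ refer to the unshifted perturbations, and constants are independent of $m$.

\step{Uniform bounds}
Since $\rho\le b$ and $\rho_\G\le b$, conservation of mass gives
\begin{equation}\label{L1}
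\|b-\rho(t)\|_1+\|b-\rho_\G(t)\|_1=(|\Omega|+|\G|)(b-m).
\end{equation}
Inequality \eqref{energy} for the shifted problem reads
\[
E(\br(t))+\int_0^t\bigl[a(\bmu,\bmu)+\|\bt^{1/2}\dt\br\|_\HH^2\bigr]\le E(m\one)+K\iG(\rho_\G(t)-m)\le c .
\]
Here we used $K(b-m)\le1$ and the finiteness of $\hb(b)$ and $\hb_\G(b)$. For every $\eta>0$, compactness gives
\[
\|\bv\|_\HH^2\le\eta\,a(\bv,\bv)+c_\eta(\|v\|_1+\|v_\G\|_1)^2\quad\text{for }\bv\in\VV .
\]
Together with \eqref{L1}, this shows that $\br$ is bounded in $L^\infty(0,T;\VV)$ and tends to $b\one$ in $C^0([0,T];\HH)$ as $m\nearrow b$. With $\alpha:=\mean\bmu$ we can write
\[
\bg=(\alpha,\alpha+K)+\bh,\qquad\bh:=\bmu-\alpha\one-\bt\dt\br-\bp(\br),
\]
and $\bh$ is bounded in $L^2(0,T;\HH)$.

Fix $\eps>0$. There is $R$, independent of $m$, such that $\|\bh\|_\HH+\|\br\|_\VV\le R$ on a set $A_m\subset(0,T)$ with $|A_m|\ge T-\eps$. From now on $t\in A_m$, and constants may depend on $\eps$.

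\step{Lower bound for $\alpha$}
Let $r\in(0,b)$, and fix $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\iO\chi=1$. Test \eqref{e2} by $(\chi(\rho-r),0)$. By monotonicity,
\[
(\alpha-\bo(r))\iO\chi(\rho-r)\ge-\frac12\iO(\rho-r)^2\Delta\chi-R\|\chi(\rho-r)\|_2 .
\]
Since $\rho\to b$ in $H$ uniformly in time, and $\iO\Delta\chi=0$, we obtain
\[
\liminf_{m\nearrow b}\ \inf_{A_m}\alpha\ge\bo(r)-R\|\chi\|_2 .
\]
If $b\notin D(\beta)$, we let $r\nearrow b$; otherwise $K\to+\infty$. In both cases $\alpha\ge-c$ on $A_m$ for $m$ close to $b$, and
\begin{equation}\label{large}
\inf_{A_m}(\alpha+K)\to+\infty\quad\text{as }m\nearrow b .
\end{equation}

\step{Upper bound for the normal derivative}
By \eqref{Gest} and Chebyshev's inequality, there is $R_1$, independent of $m$ and $t$, such that
\begin{equation}\label{fib}
\|G-\alpha\|_{L^2(0,\delta)}+|G_\G-\alpha-K|+\|\rho'\|_{L^2(0,\delta)}\le R_1
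\end{equation}
for all $y$ outside a subset of $\G$ of measure at most $\eps$. We claim that $\rho'(0)\ge-c$ for these $y$.

Suppose that $\rho'(0)<-R_1\delta^{-1/2}$. By \eqref{fib}, there is a first point $s_1\le\delta$ at which $\rho'=-R_1\delta^{-1/2}$. The function $\rho$ is strictly decreasing on $[0,s_1]$, so
\[
\int_0^{s_1}\zeta^+|\rho'|\,ds\le\int_0^b\bo=\hb(b).
\]
Multiplying \eqref{ode} by $\rho'$, we find that
\[
\frac12\rho'(0)^2=\frac{R_1^2}{2\delta}+\int_0^{s_1}(\zeta-G)|\rho'|\,ds
\le\frac{R_1^2}{2\delta}+\hb(b)+\int_0^\delta(c+|G-\alpha|)|\rho'|\,ds\le c .
\]
This proves the claim.

\step{Conclusion}
At these points $(y,t)$, \eqref{ode} and \eqref{fib} give $\zeta_\G=G_\G+\rho'(0)\ge\alpha+K-c$. Since $\eps$ is arbitrary, \eqref{large} shows that $\zeta_\G\to+\infty$ in measure. For $r<b$, every element of $\gamma(r)$ is at most $\bo_\G(b)$. Hence $|\{\rho_\G=b\}|\to|\Sigma|$.

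Finally, let $\int_0^b|\bo|^q=+\infty$. Then $b\notin D(\beta)$, so $\rho<b$ a.e.\ in $Q$. For almost every $(y,t)$ with $\rho_\G(y,t)=b$, the $C^1$ function $\rho(y,\cdot,t)$ therefore covers an interval $(r,b)$. Changing variables, we get
\[
\max_{[0,\delta]}|\rho'|\int_0^\delta|\zeta|^q\,ds\ge\int_0^\delta|\bo(\rho)|^q|\rho'|\,ds\ge\int_r^b|\bo|^q=+\infty .
\]
These points form a set of positive measure when $m$ is close to $b$. So $\zeta\notin L^q(Q)$.\qed

\step{Proof of Corollary~\ref{Ciff}}
On $J$, the graphs $\gamma$ and $\beta_\G$ differ only at endpoints $e$ that are interior to $D(\beta_\G)$. If such an $e$ is not exposed, then $\hb(e)=+\infty$. Since $\hb(\rho_\G)\in L^1(\Sigma)$ by \eqref{bound}, the set $\{\rho_\G=e\}$ is null. This proves sufficiency in a). Sufficiency in b) and c) is contained in Theorem~\ref{Tvisc}.

For necessity we may assume, by reflection, that the offending endpoint is $b$. Use the data of Theorem~\ref{Tcontact} with $m$ close to $b$; they satisfy \eqref{visc} when the viscosities are positive.

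In a), $\beta_\G$ is bounded above on $J$. Hence every solution violates $\zeta_\G\in\beta_\G(\rho_\G)$ on a set of positive measure, and the original problem has no solution. In b), $\Delta\rho=\zeta-g\notin L^2(Q)$. In c), $\rho_\G$ takes the value $b\notin D(\beta)$.\qed

\end{document}
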